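\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cc}{cc}

\title{Local certification beyond linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In local certification, a prover labels the vertices of a graph so that they can verify a global property by reading only nearby labels. Labels of $O(n^2)$ bits always suffice. The standard way to show that long labels are necessary is to exhibit a small cut across which much information has to travel.

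We prove a converse that applies to every graph class. Suppose that the effect of an $x$-vertex piece on membership in the class can be summarized in $O(jx^{\gamma})$ bits whenever the piece is surrounded by a cut of size $j$. Then the class has certificates of size $O(n^\gamma)$ if $\gamma>1$, and $O(n\log n)$ if $\gamma=1$. We deduce that non-3-colorability has local complexity $\Theta(n^2/\log n)$, which closes a gap left by G\"o\"os and Suomela, and that every monadic second-order property can be certified with $o(n^2)$ bits on all graphs. We also show that the absence of any fixed $h$-vertex (induced) subgraph can be certified at radius $r$ with $O(n^{2-2/t})$ bits, where $t=\lfloor\frac{h-1}{2r}\rfloor\ge3$. We give a matching lower bound for induced paths on $\alpha r$ vertices, for every $\alpha>6$ and all large $r$, which proves a conjecture of Bousquet, Cook, Feuilloley, Pierron and Zeitoun in this range. Finally, we characterize the classes that need quadratic or nearly quadratic certificates, and construct a monotone class of local complexity $\Theta(n^2)$.
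\end{abstract}

\maketitle

\section{Introduction}

In local certification, the vertices of a connected graph $G$ want to verify that $G$ belongs to a class $\C$, with the help of a prover they do not trust. The prover writes a certificate at every vertex. Each vertex then reads the certificates of its neighbors, and accepts or rejects. It must be possible to make all vertices accept exactly when $G\in\C$. Such a mechanism is a \emph{proof labeling scheme} \cite{KKP}, and the least possible length of the certificates, as a function of the number $n$ of vertices, is the \emph{local complexity} of $\C$. A common variant lets the vertices read up to some constant distance $r$, the \emph{radius} \cite{GS}. We refer to \cite{Feu} for a survey.

Giving the adjacency matrix to every vertex shows that the local complexity is always $O(n^2)$. At the other end of the scale, $O(\log n)$ bits are enough for planar graphs \cite{planar} and for monadic second-order properties of graphs of bounded treewidth \cite{FMRT,CKM}. Between these extremes, Defrain, Esperet, Lagoutte, Morin and Raymond \cite{DELMR} showed that penny graphs, 1-planar graphs and other geometric classes have local complexity $\Theta(n)$. Their upper bounds come from counting the graphs in the class. Their lower bounds come from expressing set disjointness across a small cut, following \cite{GS}. The two methods meet because these classes contain few graphs. They asked whether a hereditary or monotone class can have local complexity $\Omega(n^c)$ with $c>1$.

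For classes with $2^{\Theta(n^2)}$ graphs, counting gives nothing beyond the trivial bound, and the picture is far less complete.
\begin{itemize}
\item Non-3-colorability requires $\Omega(n^2/\log n)$ bits \cite{GS}, and so does non-$q$-color\-abil\-ity for $q\ge4$ \cite{EZ}. To our knowledge, no upper bound better than $O(n^2)$ was known.
\item Bousquet, Cook, Feuilloley, Pierron and Zeitoun \cite{BCFPZ} studied the exclusion of a fixed graph $H$ at radius $r\ge2$. They obtained $O(n^{3/2}\log^2n)$ bits when $H$ has fewer than $4r$ vertices or is an induced path on fewer than $14r/3$ vertices, and $O(n\log^3n)$ bits for induced paths on fewer than $3r$ vertices. They conjectured that excluding the induced path $P_{\alpha r}$ has complexity $\Theta(n^{2-1/f(\alpha)})$, for some unbounded increasing function $f$.
\item Miyamoto \cite{Miy} proved that excluding an induced $P_h$ requires $\tilde\Omega(n^{2-1/d})$ bits when $d\ge3$ and $h\ge4dr+4d$. This answers the question of \cite{DELMR} for hereditary classes. At radius 1, subquadratic schemes for induced paths were known only up to $P_5$ \cite{BZ,Miy}.
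\end{itemize}
All these lower bounds use small cuts. It is natural to ask whether small cuts are the only reason for needing more than a linear number of bits.

\subsection*{Results}

Our main result turns the analysis of cuts into an upper bound. Consider a set $I$ of at most $x$ vertices, with $j$ vertices at distance between $1$ and $2r$ from it. Alice knows the edges inside $I$, Bob knows the edges far from $I$, and both know the edges in between. Alice sends Bob a single message, from which he must decide whether the graph is in $\C$. Let $g(x)$ be the worst-case ratio between the length of this message and $j$ (see Section~\ref{sec:collars} for the formal definition). Theorem~\ref{thm:main} states that every class has a scheme of radius $r$ and complexity
\[
O\Big(n\log^2n+\sum_{m=2}^n g(2n/m)\Big),
\]
where $n\log^2n$ can be replaced by $n\log n$ if $r=1$. In particular, $g(x)=O(x^\gamma)$ with $\gamma>1$ gives $O(n^\gamma)$. The usual lower bound is the same ratio, with nondeterministic communication in place of one-way communication. Once $g$ is bounded, no further distributed argument is needed.

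We first apply this to colorability. For every $q\ge3$, non-$q$-colorability has local complexity $\Theta(n^2/\log n)$. The logarithm in the lower bound of \cite{GS} is therefore not an artifact of its proof. More generally, every property expressible in monadic second-order logic has local complexity $o(n^2)$, with no assumption on the graph.

We then consider forbidden subgraphs, induced or not. Excluding any graph on $h$ vertices can be certified with $O(n^{2-2/t})$ bits when $t=\lfloor\frac{h-1}{2r}\rfloor\ge3$. When $h\le6r$ we need only $O(n\log^2n)$ bits, or $O(n\log n)$ if $r=1$. This improves the three upper bounds of \cite{BCFPZ} quoted above. We prove a matching lower bound for induced paths: for every $\alpha>6$ and every $r$ large enough in terms of $\alpha$, excluding $P_{\lceil\alpha r\rceil}$ has complexity
\[
\Theta\big(n^{2-1/f(\alpha)}\big),\qquad\text{where }f(\alpha)=\tfrac12\big(\lceil\alpha/2\rceil-1\big).
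\]
This proves the conjecture of \cite{BCFPZ} in this range, with a step function $f$. For $4<\alpha\le6$ and large $r$, our bounds differ by a factor $\log^2n$.

At the top of the scale we obtain an equivalence. A class has local complexity $o(n^2)$ if and only if its nondeterministic multiparty communication complexity is $o(n^2)$ across all cuts of bounded size. A similar statement characterizes complexity $n^{2-\Omega(1)}$. Finally, we construct a monotone class of local complexity $\Theta(n^2)$ at every radius, which answers the question of \cite{DELMR} with the largest possible exponent.

\subsection*{Techniques}

We view the certificates as blackboards, each visible from a ball of radius $r$. They form a hypergraph in which two vertices can exchange a long message cheaply if they are highly connected, by spreading it over disjoint routes. A Gomory--Hu tree of this hypergraph describes all these connectivities at once. We contract this tree one edge at a time, so that a single vertex ends up knowing a graph equivalent to the input. Before a cluster passes on what it knows, it replaces its interior by an equivalent graph with a short description. The order of the contractions ensures that the boundary of the cluster is at most twice the number of available routes, and that the cluster is small. Thus a poorly connected cluster has little to say, and a well connected cluster has many routes to say it on.

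Several ingredients have antecedents. Spreading a long certificate over many vertices appears in \cite{FFHPP} and in the layered maps of \cite{BCFPZ}, where tables of partial copies of $H$ are also used. Eden, Fiat, Fischer, Kuhn and Oshman \cite{EFFKO} use expander decompositions to detect subgraphs in a subquadratic number of \textsf{CONGEST} rounds, although \textsf{CONGEST} algorithms do not yield certification schemes in general. Replacing a piece with small boundary by an equivalent one is familiar from kernelization \cite{BFLPST}, and our contraction order is a weighted form of tree contraction \cite{MR}. Our lower bound for paths is in the spirit of the constructions of \cite{BCFPZ,FGKO,Miy}.

\subsection*{Outline}

Section~\ref{sec:prel} contains the definitions and the routing tools. The general upper bound is proved in Section~\ref{sec:main}. Section~\ref{sec:frames} recalls the lower bound method and shows that it is complete in the quadratic range. Colorability and logic are treated in Section~\ref{sec:col}, forbidden subgraphs in Section~\ref{sec:sub}, and the monotone class in Section~\ref{sec:mono}. Section~\ref{sec:open} lists some open problems.

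\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, logarithms are binary, and $[n]=\{1,\dots,n\}$. A class is a set of graphs closed under isomorphism. It is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under subgraphs. The radius $r\ge1$ is fixed throughout, and hidden constants may depend on $r$ and on the class. We write $B(v)$ for the set of vertices at distance at most $r$ from $v$.

\subsection{Local certification}

The input is a connected $n$-vertex graph $G$ whose vertices have distinct identifiers in $[\mathrm{poly}(n)]$. A \emph{scheme} of radius $r$ for $\C$ is a rule by which each vertex $v$ accepts or rejects, knowing the identifiers and certificates in $B(v)$ and which of these vertices are its neighbors. For every choice of identifiers, there must be certificates accepted by all vertices if and only if $G\in\C$. As usual, there is no bound on local computation. The \emph{complexity} of the scheme at $n$ is the certificate length it needs on connected graphs of $\C$ with at most $n$ vertices.

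For $r=1$ these are proof labeling schemes, since a vertex can check that its certificate starts with its identifier. The lower bounds we prove remain valid if $v$ sees the whole subgraph induced by $B(v)$, as in \cite{GS}.

A string is \emph{public} if it is part of every certificate and each vertex compares its copy with those of its neighbors. Our public strings always begin with $n$ and a list of $n$ identifiers. Each vertex checks that it is listed, and a spanning tree with subtree sizes certifies with $O(\log n)$ bits that $G$ has exactly $n$ vertices \cite{KKP,GS}. At a cost of $O(n\log n)$ bits, we may therefore assume that $V(G)=[n]$.

\subsection{Collars}\label{sec:collars}

Let $I$ be a non-empty set of vertices of a graph $G$, and let $L_i$ be the set of vertices at distance exactly $i$ from $I$. The \emph{collar} of $I$ in $G$ is the graph $K$ on $I\cup L_1\cup\dots\cup L_{2r}$, with $I$ distinguished, whose edges are the edges of $G$ with an end in $L_1\cup\dots\cup L_{2r-1}$. Its \emph{width} is $|L_1\cup\dots\cup L_{2r}|$. The collar does not depend on the edges inside $I$. For a graph $F$ on $I$, let $G\langle F\rangle$ be obtained from $G$ by replacing $G[I]$ with $F$.

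Fix a class $\C$. Two graphs $F,F'$ on $I$ are \emph{$K$-equivalent} if
\[
G\langle F\rangle\in\C\iff G\langle F'\rangle\in\C
\]
for every graph $G$ in which $I$ has collar $K$. Let $\ind(K)$ be the number of equivalence classes. Up to rounding, $\log\ind(K)$ is the length of Alice's message in the game of the introduction. For real $x\ge1$ we set
\[
g(x)=\sup\Big\{\frac{\log\ind(K)}{j}\;:\;K\text{ is a collar of width }j\ge1\text{ with }|I|\le x\Big\}.
\]
The function $g$ is non-decreasing. Since $\log\ind(K)\le\binom{|I|}2$, we have $g(x)\le x^2/2$.

\subsection{Boundaries and routes}

The \emph{boundary} $\partial W$ of a set $W\subseteq V(G)$ is the set of vertices $x$ such that $B(x)$ meets both $W$ and its complement. We write $\delta(W)=|\partial W|$. The \emph{interior} of $W$ is $W\setminus\partial W=\{v:B(v)\subseteq W\}$.

\begin{observation}\label{obs:layers}
Suppose that the interior $I$ of $W$ is non-empty. Then the layers $L_1,\dots,L_{2r}$ around $I$ are contained in $\partial W$, and every vertex of $L_1\cup\dots\cup L_{2r-1}$ is at distance at most $r-1$ from $W$.
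\end{observation}

\begin{proof}
A path starting in $I$ stays in $W$ for its first $r$ edges. So a vertex of $L_i$ is at distance at most $\max(0,i-r)$ from $W$. As it is not in $I$, its ball also meets the complement of $W$.
\end{proof}

For distinct $u,v$, let $\lambda(u,v)$ be the minimum of $\delta(W)$ over the sets $W$ containing $u$ but not $v$. A set separating $u$ from $w$ separates $v$ from one of them, so for distinct $u,v,w$,
\begin{equation}\label{eq:ultra}
\lambda(u,w)\ge\min\big(\lambda(u,v),\lambda(v,w)\big).
\end{equation}
A \emph{route} from $u$ to $v$ is a sequence of distinct vertices $x_1,\dots,x_\ell$ with $x_1\in B(u)$ and $x_\ell\in B(v)$, in which consecutive vertices are at distance at most $2r$.

\begin{lemma}\label{lem:menger}
If $u\in W$ and $v\notin W$, then every route from $u$ to $v$ meets $\partial W$. Moreover, there are $\lambda(u,v)$ pairwise disjoint routes from $u$ to $v$.
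\end{lemma}

\begin{proof}
Given a route, let $w_0=u$, $w_\ell=v$, and choose $w_i\in B(x_i)\cap B(x_{i+1})$ for $0<i<\ell$. For some $i$ we have $w_{i-1}\in W$ and $w_i\notin W$, and then $x_i\in\partial W$.

Routes are the paths from $B(u)$ to $B(v)$ in the graph $G^{2r}$, which joins vertices at distance at most $2r$ in $G$. By Menger's theorem, it suffices to show that any set $Y$ meeting all routes has at least $\lambda(u,v)$ elements. Let $R$ be the set of vertices reachable from $B(u)\setminus Y$ in $G^{2r}-Y$, and let $W=\{u\}\cup\{w:B(w)\cap R\ne\emptyset\}$. Then $v\notin W$. Each ball is a clique of $G^{2r}$, so $B(w)\subseteq R\cup Y$ for all $w\in W$, and hence $\partial W\subseteq R\cup Y$. But $x\in R$ implies $B(x)\subseteq W$. Thus $\partial W\subseteq Y$.
\end{proof}

The function $\delta$ is the cut function of the hypergraph with hyperedges $B(x)$, so it is symmetric and submodular. The theorem of Gomory and Hu holds for all such functions.

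\begin{theorem}[\cite{GH,GR}]\label{thm:gh}
Let $\delta$ be a symmetric submodular function on the subsets of a finite set $V$. There is a tree $T$ on $V$ such that, for every edge $uv$ of $T$, each component of $T-uv$ minimizes $\delta$ among the sets containing exactly one of $u$ and $v$.
\end{theorem}

For an edge $e=uv$ of this tree, we write $\partial e$ for the common boundary of the two components of $T-e$, and $\delta(e)=|\partial e|$. Thus $\delta(e)=\lambda(u,v)$, which is positive when $G$ is connected.

\subsection{Sending messages}

A \emph{protocol} is a sequence of polynomially many numbered messages of polynomial length. Each message is computed by its sender from the public string, its own list of neighbors, and the earlier messages it has received. The next lemma shows that certificates can simulate a protocol.

\begin{lemma}\label{lem:send}
There are local checks with the following properties. The prover can deliver a message of $b$ bits along any $\lambda$ disjoint routes from the sender to the recipient, by adding $\lceil b/\lambda\rceil+O(\log n)$ bits to the certificate of each vertex of these routes. Whatever the certificates are, if no vertex rejects, then every message read by a recipient is the one computed by its sender.
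\end{lemma}

\begin{proof}
Fix a canonical way of cutting a string into $\lambda$ nearly equal fragments. A \emph{packet} $\pi=(u,\tau,\lambda,a,w)$ asserts that $w$ is the $a$-th of the $\lambda$ fragments of message number $\tau$ of $u$. To deliver it along the route $x_1,\dots,x_\ell$, the prover stores $(\pi,i,z_i)$ at $x_i$, where $z_1=u$ and $z_i\in B(x_{i-1})\cap B(x_i)$ for $i>1$. The checks are as follows.
\begin{itemize}
\item A vertex $x$ storing $(\pi,i,z)$ checks that $i\ge1$, that $z\in B(x)$, and that $z$ is the sender named in $\pi$ if $i=1$.
\item A vertex $z$ that sees $(\pi,i,z)$ with $i>1$ checks that it also sees a triple of the form $(\pi,i-1,z')$.
\item A vertex $u$ that sees $(\pi,1,u)$ checks that the assertion $\pi$ is true.
\end{itemize}
If all checks pass, then every stored packet is true, by induction on $i$. A recipient that needs message $\tau$ of $u$ looks in its ball for packets with the same $(u,\tau,\lambda)$ and all $a\in[\lambda]$, and concatenates their fragments. It rejects if it cannot find them.
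\end{proof}

\section{A general upper bound}\label{sec:main}

Our scheme follows a \emph{merging sequence}. At each moment $V(G)$ is partitioned into \emph{clusters}, each with a distinguished vertex called its \emph{hub}. Initially the clusters are singletons. A step merges a cluster $W$ with hub $h$ into another cluster with hub $h'$, and $h'$ becomes the hub of the union. After $n-1$ steps one cluster remains.

\begin{lemma}\label{lem:merge}
Every connected $n$-vertex graph has a merging sequence in which the step performed when $m$ clusters remain satisfies the following.
\begin{enumerate}[(a)]
\item $|W|\le2n/m$.
\item $\delta(W)\le2\lambda(h,h')$.
\item One can choose a route from each $y\in\partial W$ to $h$ so that no vertex lies on more than two of these routes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the tree of Theorem~\ref{thm:gh}. We maintain two properties: every cluster induces a subtree of $T$, and whenever an edge $e$ of $T$ joins two clusters, their hubs $h_1,h_2$ satisfy $\lambda(h_1,h_2)\ge\delta(e)$. Both hold initially.

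Suppose that $m\ge2$ clusters remain. Contracting them in $T$ gives a tree on $m$ nodes, more than $m/2$ of which have degree at most 2. One of these is a cluster $W$ satisfying (a). Let $h$ be its hub. Let $e$ be an edge of $T$ leaving $W$ with $\delta(e)$ maximum, and let $h'$ be the hub of the cluster at its other end. If a second edge leaves $W$, call it $e'$ and let $h''$ be the hub of the cluster at its other end. Otherwise, ignore $e'$ below. We merge $W$ into the cluster of $h'$. By \eqref{eq:ultra},
\[
\lambda(h',h'')\ge\min\big(\delta(e),\delta(e')\big)=\delta(e'),
\]
so both properties are preserved.

A ball that meets $W$ and its complement meets both sides of $e$ or both sides of $e'$. Hence $\partial W\subseteq\partial e\cup\partial e'$, and $\delta(W)\le2\delta(e)\le2\lambda(h,h')$. This is (b).

By Lemma~\ref{lem:menger}, there are $\delta(e)=|\partial e|$ disjoint routes from $h$ to $h'$, and each of them meets $\partial e$. So each $y\in\partial e$ lies on a route of its own. The initial segment of this route up to $y$, read backwards, is a route from $y$ to $h$. The same argument with $h''$ gives disjoint routes to $h$ from the vertices of $\partial e'$. This proves (c).
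\end{proof}

The hubs will modify the graph inside the interiors of their clusters. We need to know that this does not affect the boundaries.

\begin{lemma}\label{lem:rewire}
Partition $V(G)$ into clusters. Let $G'$ be a graph on $V(G)$ that differs from $G$ only on pairs of vertices contained in the interior (in $G$) of a cluster. Then every cluster has the same boundary in $G$ and $G'$, and the vertices of this boundary have the same neighbors in $G$ and $G'$.
\end{lemma}

\begin{proof}
Call a vertex \emph{exposed} if it is not in the interior of its cluster in $G$. An exposed vertex has the same neighbors in both graphs, and the edges between different clusters are also the same. Call a path \emph{short} if it has length at most $r$ and is not contained in one cluster.

All vertices of a short path of $G$ are exposed, so it is also a path of $G'$. Conversely, a short path $P$ of $G'$ has an edge between two clusters, and this edge belongs to $G$. Take a maximal subpath of $P$ that contains this edge and lies in $G$. Its ends are exposed, so by maximality it is all of $P$. Thus the two graphs have the same short paths. These paths determine the boundary of every cluster, and all vertices of such a boundary are exposed.
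\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every class $\C$ has a scheme of radius $r$ and complexity
\[
O\Big(n\log^2n+\sum_{m=2}^n g(2n/m)\Big).
\]
If $r=1$, the term $n\log^2n$ can be replaced by $n\log n$.
\end{theorem}

\begin{proof}
For every collar whose vertices are positive integers, fix a numbering of its equivalence classes and a representative of each class.

The public string describes a merging sequence by listing the pair $(h,h')$ of each step, and marks each step as \emph{plain} or \emph{compressed}. This takes $O(n\log n)$ bits. Every vertex checks that the sequence is well formed, and then knows all clusters at all times. The vertices run the following protocol, using Lemma~\ref{lem:send}.

\smallskip\noindent\emph{The protocol.}
The protocol defines graphs $G_0=G,G_1,\dots,G_{n-1}$ on $V(G)$ such that after step $s$:
\begin{enumerate}[(i)]
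\item $G_s\in\C$ if and only if $G\in\C$;
\item $G_s$ differs from $G$ only on pairs contained in the interior (in $G$) of a current cluster;
\item each hub knows all edges of $G_s$ with an end in its cluster.
\end{enumerate}
These hold for $s=0$. Suppose that step $s$ merges the cluster $W$ with hub $h$ into the cluster of $h'$. By (ii) and Lemma~\ref{lem:rewire}, the boundary $\partial W$ and the interior $I$ of $W$ are the same in $G$ and $G_{s-1}$.

In a plain step, $h$ sends to $h'$ all edges of $G_{s-1}$ with an end in $W$, and $G_s=G_{s-1}$.

In a compressed step, each vertex $y\notin W$ at distance at most $r-1$ from $W$ first sends the list $N_G(y)\setminus W$ to $h$. The hub $h$ explores outwards from $W$ by breadth-first search, and rejects if one of these lists is missing. These vertices $y$ lie in $\partial W$, so they have the same neighbors in $G$ and $G_{s-1}$. Hence $h$ now knows the set $E^*$ of all edges of $G_{s-1}$ with an end at distance at most $r-1$ from $W$. From $E^*$ it computes $I$.

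If $I$ is empty, let $G_s=G_{s-1}$. Otherwise, by Observation~\ref{obs:layers}, $E^*$ contains all edges of the collar $K$ of $I$ in $G_{s-1}$. The hub computes $K$ and the representative $F$ of the class of $G_{s-1}[I]$, and we set $G_s=G_{s-1}\langle F\rangle$. It then sends to $h'$ the set $I$, the edges of $E^*$ that are not inside $I$, and (if $I\ne\emptyset$) the number of the class of $F$. From these $h'$ recovers $K$, then $F$, and hence all edges of $G_s$ with an end in $W$.

In both kinds of step, (i) is preserved by the definition of $K$-equivalence. Property (ii) is preserved because only pairs inside $I$ change and interiors grow when clusters merge. Property (iii) holds for $h'$ by construction, and for the other hubs because no edge with an end in their clusters changes.

After the last step, the remaining hub knows $G_{n-1}$, and it rejects unless $G_{n-1}\in\C$. The argument above applies to any public string. So if no vertex rejects, then $G\in\C$ by (i).

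\smallskip\noindent\emph{The size of the certificates.}
For $G\in\C$, the prover uses the sequence of Lemma~\ref{lem:merge}. Consider a step, and write $x=|W|$ and $j=\delta(W)\ge1$. The prover makes the step plain if $j\ge x$, and compressed if $j<x$.

In a plain step, the message consists of the names of the at most $j$ neighbors of $W$ outside $W$, and a binary matrix with $x$ rows and at most $x+j\le2j$ columns. It has $O(j(x+\log n))$ bits.

In a compressed step, every edge of $E^*$ that is not inside $I$ joins a vertex of $\partial W$ to a vertex of $W\cup\partial W$. These edges are described by $j$ names and a matrix with $j$ rows and at most $x+j<2x$ columns. The set $I$ takes $x$ bits. If $I\neq\emptyset$, the width of $K$ is at most $j$ by Observation~\ref{obs:layers}. It is positive, because some edge of $G$ joins $I$ to $\partial W$, and this edge is also in $G_{s-1}$. So the number of the class of $F$ takes at most $jg(x)+1$ bits.

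In both cases the message from $h$ to $h'$ has $O(j(x+\log n+g(x)))$ bits. By Lemmas~\ref{lem:menger} and~\ref{lem:merge}(b), it can be spread over at least $j/2$ disjoint routes. It thus adds $O(x+\log n+g(x))$ bits to any certificate.

It remains to count the lists sent in a compressed step. Each of them is a subset of $\partial W$, so it has $O(x\log n)$ bits. The prover sends them along the routes of Lemma~\ref{lem:merge}(c), which adds $O(x\log n)$ bits to any certificate. When $r=1$ there are no such lists.

Finally, $x\le2n/m$ at the step where $m$ clusters remain, and $\sum_{m\le n}n/m=O(n\log n)$. Summing over all steps gives the result.
\end{proof}

\begin{corollary}\label{cor:main}
The class $\C$ has a scheme of radius $r$ and complexity
\begin{enumerate}[(a)]
\item $O(n\log^2n)$, or $O(n\log n)$ when $r=1$, if $g(x)=O(x)$;
\item $O(n^\gamma)$, if $g(x)=O(x^\gamma)$ with $\gamma>1$;
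\item $O(n^2/\log n)$, if $g(x)=O(x^2/\log x)$;
\item $o(n^2)$, if $g(x)=o(x^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (a) and (b) follow by summing $m^{-1}$ and $m^{-\gamma}$. Since $g(x)\le x^2/2$, the terms with $m>M$ contribute $O(n^2/M)$ to the sum. For (c), take $M=\sqrt n$, and note that each term with $m\le M$ is $O(n^2/(m^2\log n))$. For (d), take $M$ to be an arbitrarily large constant.
\end{proof}

\section{Frames and communication complexity}\label{sec:frames}

In this section we describe the cut method for lower bounds, with any number of parties, and show that it detects all classes of quadratic or nearly quadratic complexity.

A \emph{frame} $\F$ on $[n]$ consists of a partition of $[n]$ into a set $X$ and \emph{parts} $U_1,\dots,U_t$, together with a set $E_X$ of edges, each with an end in $X$. We require that $E_X$ contains no path of length at most $2r$ between two different parts. The \emph{width} of $\F$ is $|X|$. A \emph{completion} of $\F$ is a graph obtained from $E_X$ by adding a graph $F_i$ on each part $U_i$, and we identify it with the tuple $(F_1,\dots,F_t)$. In any completion, different parts are at distance more than $2r$, since a shortest path between two different parts uses only edges of $E_X$.

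A \emph{box} is a product $\mathcal B_1\times\dots\times\mathcal B_t$, where $\mathcal B_i$ is a set of graphs on $U_i$. It is \emph{valid} if all connected completions in it belong to $\C$. Let $\cc(\F)$ be the least real $c\ge0$ such that at most $2^c$ valid boxes cover all connected completions in $\C$. This is the nondeterministic communication complexity of membership in $\C$ when player $i$ holds $F_i$. Let $N(n,k)$ be the maximum of $\cc(\F)$ over all frames with at most $n$ vertices and width at most $k$.

The next lemma and its corollary are the standard cut-and-paste argument \cite{GS,DELMR}.

\begin{lemma}\label{lem:lower}
If $\C$ has a scheme of radius $r$ and complexity $p$, then $N(n,k)\le k(p(n)+1)$.
\end{lemma}

\begin{proof}
Fix a frame and use the names of the vertices as identifiers. Let $Z_i$ be the set of vertices at distance at most $r$ from $U_i$, and let $Z_0$ be the set of vertices in no $Z_i$ with $i\ge1$. These sets depend only on the frame. The ball of a vertex of $Z_i$ is contained in $X\cup U_i$, and the ball of a vertex of $Z_0$ is contained in $X$.

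Consider an assignment of certificates of at most $p(n)$ bits to $X$ that is accepted by all vertices of $Z_0$. Let $\mathcal B_i$ be the set of graphs $F_i$ for which it extends to $U_i$ so that all vertices of $Z_i$ accept. These extensions can be combined freely, so $\mathcal B_1\times\dots\times\mathcal B_t$ is valid. Every connected completion in $\C$ lies in one of these boxes, and there are at most $2^{k(p(n)+1)}$ of them.
\end{proof}

\begin{corollary}\label{cor:disj}
Consider a frame on $[n]$ with two parts and width $k\ge1$. Suppose that it has connected completions $G(A,B)=(F_1(A),F_2(B))$, for $A,B\subseteq[M]$, such that $G(A,B)\in\C$ if and only if $A\cap B=\emptyset$. Then every scheme for $\C$ has complexity at least $M/k-1$ at $n$.
\end{corollary}

\begin{proof}
Write $\bar A=[M]\setminus A$. A box containing $G(A,\bar A)$ and $G(B,\bar B)$ also contains $G(A,\bar B)$ and $G(B,\bar A)$. If $A\ne B$, one of the last two graphs is not in $\C$. So $2^M$ valid boxes are needed, and Lemma~\ref{lem:lower} applies.
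\end{proof}

We now prove a converse of Lemma~\ref{lem:lower}.

\begin{theorem}\label{thm:converse}
Every class $\C$ has a scheme of radius $r$ and complexity
\[
O\Big(\min_{k\in[n]}\big(n^2/k+nk^2\log n+N(n,k^2)\big)\Big).
\]
\end{theorem}

\begin{proof}
Fix an optimal cover by valid boxes for every frame. Let $G\in\C$ be connected, let $k$ be chosen by the prover, and let $T$ be the tree of Theorem~\ref{thm:gh}. Call an edge $e$ of $T$ \emph{light} if $\delta(e)<k$. The components obtained by deleting all light edges are the \emph{blocks}. By \eqref{eq:ultra}, any two vertices $u,v$ of a block satisfy $\lambda(u,v)\ge k$. A block is \emph{large} if it has more than $n/k$ vertices, so there are fewer than $k$ large blocks.

Start again from $T$. As long as some component contains two large blocks, delete a light edge on the path between them. This deletes fewer than $k$ edges and leaves components $W_1,\dots,W_t$, each containing at most one large block. Let $X$ be the union of the sets $\partial e$ over the deleted edges, so that $|X|\le k^2$, and let $U_i=W_i\setminus X$.

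Two vertices in different components are separated in $T$ by a deleted edge. Hence $B(u)\subseteq W_i$ for every $u\in U_i$, and different parts are at distance more than $2r$. So $G$ is a completion of a frame $\F$ of width at most $k^2$, with parts $U_1,\dots,U_t$. Choose a vertex $h_i$ in the large block of $W_i$, or anywhere in $W_i$ if there is none.

The public string describes $\F$, the blocks, the vertices $h_i$, all edges of $G$ that are not inside a large block, and the number of a box $\mathcal B_1\times\dots\times\mathcal B_t$ containing $G$ in the cover of $\F$. The edges inside the other blocks take at most $n^2/k$ bits, as adjacency matrices. An edge between two blocks has both ends in $\partial e$ for some light edge $e$, so there are at most $nk^2$ such edges. The set $E_X$ takes at most $nk^2$ bits. In total, the public string has $O(n^2/k+nk^2\log n+N(n,k^2))$ bits.

Every vertex of $U_i\setminus\{h_i\}$ that lies in a large block sends its $n$-bit row of the adjacency matrix to $h_i$, along $k$ disjoint routes. By Lemma~\ref{lem:send}, these messages together add $O(n^2/k+n\log n)$ bits to any certificate.

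Each vertex checks that $\F$ is a frame, that it has no edge joining two different parts, and that its incident edges agree with the public string. The vertex $h_i$ rejects if a row it expects is missing. Otherwise it knows $G[U_i]$, and it checks that $G[U_i]\in\mathcal B_i$. If no vertex rejects, then $G$ is a connected completion lying in a valid box, and so $G\in\C$.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\C$ be any class, and consider schemes of radius $r$.
\begin{enumerate}[(a)]
\item $\C$ has a scheme of complexity $o(n^2)$ if and only if $N(n,k)=o(n^2)$ for every fixed $k$.
\item $\C$ has a scheme of complexity $O(n^{2-\varepsilon})$ for some $\varepsilon>0$ if and only if $N(n,n^{\eta})=O(n^{2-\eta})$ for some $\eta>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:lower}, with $\eta=\varepsilon/2$ in (b). They are sufficient by Theorem~\ref{thm:converse}. In (a), take $k$ to be an arbitrarily large constant. In (b), we may assume that $\eta\le1/2$, and we take $k=\lfloor n^{\eta/2}\rfloor$.
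\end{proof}

\section{Colorability and monadic second-order logic}\label{sec:col}

\begin{theorem}\label{thm:col}
For every $q\ge3$, non-$q$-colorability has local complexity $\Theta(n^2/\log n)$.
\end{theorem}

\begin{proof}
The lower bound is proved in \cite{GS} for $q=3$ and in \cite{EZ} for $q\ge4$. For the upper bound, let $K$ be a collar of width $j\ge1$ with $|I|\le x$. Given a graph $F$ on $I$, record which maps $L_1\to[q]$ extend to $I$ so that no edge with an end in $I$ is monochromatic. Graphs with the same record are $K$-equivalent, so $\log\ind(K)\le\min(q^j,x^2)$. If $q^j\le x$, then $\log\ind(K)/j\le x$. Otherwise $j>\log_qx$, and $\log\ind(K)/j\le x^2/\log_qx$. Hence $g(x)=O(x^2/\log x)$, and Corollary~\ref{cor:main}(c) applies.
\end{proof}

The logic $\mathrm{MSO}_2$ allows quantification over vertices, edges, sets of vertices and sets of edges. We use the following theorem of Courcelle \cite{Cou}. Fix a class $\C$ defined by an $\mathrm{MSO}_2$ sentence, and an integer $j$. Call two graphs with $j$ labelled vertices equivalent if gluing them to any third such graph along the labelled vertices gives two members or two non-members of $\C$. Then there are finitely many equivalence classes.

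\begin{theorem}\label{thm:mso}
Every class defined by an $\mathrm{MSO}_2$ sentence has local complexity $o(n^2)$.
\end{theorem}

\begin{proof}
Let $K$ be a collar of width $j$. The graph $G\langle F\rangle$ is obtained by gluing two graphs along $L_1$. One is formed by $F$ and the edges between $I$ and $L_1$, and the other is $G-I$. By Courcelle's theorem, $\log\ind(K)\le\phi(j)$ for some non-decreasing function $\phi$ that depends only on the class. For every $J$, distinguishing the cases $j\le J$ and $j>J$ gives $g(x)\le\max(\phi(J),x^2/J)$. So $g(x)=o(x^2)$, and Corollary~\ref{cor:main}(d) applies.
\end{proof}

\section{Forbidden subgraphs}\label{sec:sub}

\subsection{Upper bound}

\begin{theorem}\label{thm:sub}
Let $\C$ be defined by excluding finitely many graphs with at most $h$ vertices, each as a subgraph or as an induced subgraph. Let $t=\lfloor\frac{h-1}{2r}\rfloor$. If $t\ge3$, then $\C$ has a scheme of radius $r$ and complexity $O(n^{2-2/t})$. If $t\le2$, it has a scheme of complexity $O(n\log^2n)$, and $O(n\log n)$ when $r=1$.
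\end{theorem}

\begin{proof}
Let $K$ be a collar of width $j\ge1$ with $|I|\le x$. For $i\in[2r]$, let $D_i=I\cup L_1\cup\dots\cup L_{i-1}$. The edges with an end in $D_i$ are determined by $K$ and the graph on $I$, and none of them leaves $D_i\cup L_i$.

Let $H$ be one of the excluded graphs. A map from vertices of $H$ to a graph is \emph{correct} on a pair of vertices if it sends the pair to an edge whenever the pair is an edge of $H$. If $H$ is excluded as an induced subgraph, we also require the converse. A \emph{query} is a tuple $(H,i,A,Z,\varphi)$, where $i\in[2r]$, the sets $A,Z\subseteq V(H)$ are disjoint, $|Z|\le t$, and $\varphi\colon Z\to L_i$ is injective. A graph $F$ on $I$ \emph{satisfies} the query if, when $F$ is placed in the collar, $\varphi$ extends to an injective map on $A\cup Z$ that sends $A$ into $D_i$ and is correct on all pairs of $A\cup Z$ meeting $A$. There are $O(j^t)$ queries.

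We claim that two graphs $F,F'$ satisfying the same queries are $K$-equivalent. Let $\psi$ be a copy of $H$ in $G\langle F\rangle$. By symmetry, it suffices to find a copy in $G\langle F'\rangle$. If $\psi$ avoids $I$, it is already such a copy. Otherwise at most $h-1$ of its vertices lie in the $2r$ layers, so $Z=\psi^{-1}(L_i)$ has at most $t$ elements for some $i$. Let $A=\psi^{-1}(D_i)$ and $R=V(H)\setminus(A\cup Z)$. There is no edge of $H$ between $A$ and $R$.

The graph $F$ satisfies $(H,i,A,Z,\psi|_Z)$, and hence so does $F'$. Redefine $\psi$ on $A$ using the extension provided by $F'$. The new map is injective, and it is correct on the pairs of $A\cup Z$ meeting $A$. It is correct on the pairs inside $Z\cup R$, whose images are unchanged and avoid $I$. The pairs between $A$ and $R$ are non-edges of $H$ and are sent to non-edges. This proves the claim.

Thus $\log\ind(K)=O(\min(j^t,x^2))$. For $t\ge2$,
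\[
\min\big(j^{t-1},x^2/j\big)\le\big(j^{t-1}\big)^{1/t}\big(x^2/j\big)^{1-1/t}=x^{2-2/t},
\]
so $g(x)=O(x^{2-2/t})$. For $t<2$ the bound obtained for $t=2$ still holds. We conclude by Corollary~\ref{cor:main}(a) and (b).
\end{proof}

\subsection{Lower bound for induced paths}

A graph is \emph{$P_h$-free} if it has no induced path on $h$ vertices.

\begin{theorem}\label{thm:pathlb}
Let $t\ge2$ and $h\ge2rt+10$. Every scheme of radius $r$ for $P_h$-free graphs has complexity $\Omega(n^{2-2/t})$.
\end{theorem}

\begin{proof}
Let $s$ be a positive integer, let $\ell=2rt$, and let $A,B\subseteq[s]^t\times[s]^t$. The vertex set of $G(A,B)$ is the disjoint union of $h$ \emph{groups} $Q_1,\dots,Q_h$, defined as follows.
\begin{itemize}
\item Each of $Q_2$, $Q_4$, $Q_{\ell+7}$ and $Q_{\ell+9}$ is a copy of $[s]^t$.
\item For $i\in[\ell]$, the group $Y_i:=Q_{5+i}$ is a copy of $[s]^2$.
\item Every other group is a single vertex. In particular, so are $Q_1$ and $Q_h$.
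\end{itemize}
Each set $Q_i\cup Q_{i+1}$ is a clique. We also add the following \emph{conflict edges}, all of which join non-consecutive groups.
\begin{itemize}
\item For $i\le\ell-t$, join $u\in Y_i$ to $v\in Y_{i+t}$ if $u$ and $v$ are different elements of $[s]^2$.
\item For $i\in[t]$, join $(y,z)\in Y_i$ to $a\in Q_2$ if $a_i\ne y$, and to $a'\in Q_4$ if $a'_i\ne z$.
\item For $i\in[t]$, join $(y,z)\in Y_{\ell-t+i}$ to $b\in Q_{\ell+7}$ if $b_i\ne y$, and to $b'\in Q_{\ell+9}$ if $b'_i\ne z$.
\item Join $a\in Q_2$ to $a'\in Q_4$ if $(a,a')\notin A$. Join $b\in Q_{\ell+7}$ to $b'\in Q_{\ell+9}$ if $(b,b')\notin B$.
\end{itemize}

Suppose that $G(A,B)$ has an induced path on $h$ vertices, with $c_i$ vertices in $Q_i$. Then $c_1,c_h\le1$, and $c_i+c_{i+1}\le2$ for all $i<h$. By pairing consecutive groups, we see that the groups before $Q_i$ contain at most $i-1$ vertices of the path, and the groups after $Q_i$ contain at most $h-i$. So $c_i\ge1$ for every $i$, and the path has exactly one vertex in each group.

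A set with one vertex in each group induces a path if and only if it spans no conflict edge. This means that it selects $(a,a')\in A$ and $(b,b')\in B$, that it selects $(a_i,a'_i)$ in each of $Y_i,Y_{i+t},\dots,Y_{\ell-t+i}$ for every $i\in[t]$, and that $(a,a')=(b,b')$. Hence $G(A,B)$ is $P_h$-free if and only if $A\cap B=\emptyset$.

Let $U_1=Q_1\cup\dots\cup Q_5$, let $X=Y_1\cup\dots\cup Y_\ell$, and let $U_2$ consist of the remaining vertices. Give level $0$ to $U_1$, level $\lceil i/t\rceil$ to $Y_i$, and level $2r+1$ to $U_2$. No edge skips a level, so $U_1$ and $U_2$ are at distance more than $2r$. The set $A$ only affects edges inside $U_1$, and $B$ only affects edges inside $U_2$. The graphs $G(A,B)$ are therefore connected completions of one frame, which has width $2rts^2$ and $n=\Theta(s^t)$ vertices. Corollary~\ref{cor:disj} with $M=s^{2t}$ gives the bound $\Omega(s^{2t-2})=\Omega(n^{2-2/t})$.
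\end{proof}

Theorems~\ref{thm:sub} and~\ref{thm:pathlb} together give the following.

\begin{theorem}\label{thm:paths}
Let $2rt+10\le h\le2r(t+1)$. At radius $r$, the class of $P_h$-free graphs has complexity $\Theta(n^{2-2/t})$ if $t\ge3$, and complexity $\Omega(n)$ and $O(n\log^2n)$ if $t=2$.
\end{theorem}

Given $\alpha>4$, let $t=\lceil\alpha/2\rceil-1$, so that $2t<\alpha\le2(t+1)$. Then $h=\lceil\alpha r\rceil$ lies in the range of Theorem~\ref{thm:paths} for all $r\ge10/(\alpha-2t)$. This gives the statement on the conjecture of \cite{BCFPZ} made in the introduction.

\section{A monotone class of quadratic complexity}\label{sec:mono}

By Theorem~\ref{thm:mso}, a monotone class of quadratic complexity cannot be definable in $\mathrm{MSO}_2$. In particular it needs infinitely many excluded subgraphs.

For $\ell\ge3$, let $S_\ell$ be obtained from a path $v_0,\dots,v_\ell$ by extending each edge $v_{i-1}v_i$ to a clique $C_i$ with new vertices. The cliques $C_1$ and $C_\ell$ have four vertices, and the others have three. For $1\le i$ and $i+3\le j<\ell/2$, let $S_{\ell,i,j}$ be obtained from $S_\ell$ by adding the edges $v_iv_j$ and $v_{\ell-i}v_{\ell-j}$. Let $\mathcal M$ be the class of graphs that contain no $S_{\ell,i,j}$ as a subgraph.

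\begin{theorem}\label{thm:mono}
The monotone class $\mathcal M$ has complexity $\Theta(n^2)$ at every fixed radius $r$.
\end{theorem}

\begin{proof}
Only the lower bound needs a proof. Let $q\ge1$ and $\ell=12q+2r+1$. For $A,B\subseteq[q]^2$, let $G(A,B)$ be obtained from $S_\ell$ by adding the \emph{chord} $v_{3a}v_{3q+3b}$ for each $(a,b)\in A$, and the chord $v_{\ell-3a}v_{\ell-3q-3b}$ for each $(a,b)\in B$. If $A\cap B\ne\emptyset$, then $G(A,B)\notin\mathcal M$.

Conversely, suppose that $G(A,B)$ contains a copy of $S_{\ell',i,j}$. The chords form a bipartite graph, and their ends are pairwise at distance at least 3 in $S_\ell$. So no chord lies in a triangle. Every edge of $S_{\ell'}$ lies in a triangle, so $S_{\ell'}$ is embedded in $S_\ell$, and each of its maximal cliques is sent into some $C_k$.

Two different maximal cliques of $S_{\ell'}$ have at least five vertices in total, so they are sent into different cliques. Consecutive cliques are sent into consecutive cliques, and the two cliques of size four are sent to $C_1$ and $C_\ell$. It follows that $\ell'=\ell$, and that the embedding either fixes all of $v_1,\dots,v_{\ell-1}$ or sends each of these vertices $v_k$ to $v_{\ell-k}$. In both cases $v_iv_j$ and $v_{\ell-i}v_{\ell-j}$ are chords, and thus $A\cap B\ne\emptyset$.

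Let $U_1=C_1\cup\dots\cup C_{6q}$ and $U_2=C_{\ell-6q+1}\cup\dots\cup C_\ell$. These sets are at distance $2r+1$, and $4r+1$ vertices lie outside them. The graphs $G(A,B)$ are thus connected completions of a frame of width $4r+1$ with $n=\Theta(q)$ vertices. Corollary~\ref{cor:disj} with $M=q^2$ concludes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} uses one-way communication between two parties, while Corollary~\ref{cor:char} uses nondeterministic communication between many parties. Is there a single communication measure that determines the local complexity of every class, up to polylogarithmic factors, whenever this complexity is superlinear? For hereditary classes, do frames with two parts suffice in Corollary~\ref{cor:char}?

Defrain et al.\ \cite{DELMR} expect string graphs to have polynomial local complexity. This class contains $2^{\Theta(n^2)}$ graphs, so counting gives no useful upper bound. By Corollary~\ref{cor:char}, deciding whether it has subquadratic certificates is a question about how much information a bounded number of curves can carry between disjoint arrangements. We do not know the answer.

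For $P_h$-free graphs, our exponents may differ when $h$ exceeds a multiple of $2r$ by less than 10. In particular, at radius 1 and for $h\ge14$, we only know that the exponent lies between $2-2/\lfloor\frac{h-10}2\rfloor$ and $2-2/\lfloor\frac{h-1}2\rfloor$. What is its exact value? Finally, can the additive term in Theorem~\ref{thm:main} be reduced to $O(n)$?

\end{document}
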